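\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Per}{Per}

\title[Minimal Surfaces of Large Genus and Small Conformal Length]{Minimal Surfaces of Large Genus in Hyperbolic Space with Conformal Length below $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
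We construct smooth Jordan curves at infinity of hyperbolic $3$-space that have conformal length less than $4\pi$ and bound stable embedded minimal surfaces of positive genus. This disproves a conjecture of Bernstein and Ketover. The genus can be made arbitrarily large while the conformal length stays below a fixed constant $\Lambda<4\pi$, and it can be infinite if the curve is allowed one singular point. A mountain-pass argument gives unstable examples as well.
\end{abstract}
\maketitle

\section{Introduction}
Let $\HH$ be hyperbolic $3$-space and let $\overline{\mathbb H}^3=\HH\cup\partial_\infty\HH$ be its compactification by the sphere at infinity. A Jordan curve $\gamma\subset\partial_\infty\HH$ \textit{bounds} a properly embedded surface $\Sigma\subset\HH$ if $\gamma$ is the set of limit points of $\Sigma$ at infinity. Such a surface is complete and orientable. It is minimal if its mean curvature vanishes, and it is then called stable if
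\begin{equation*}
\int_\Sigma|\nabla f|^2+(2-|A_\Sigma|^2)f^2\geq0\qquad\text{for all }f\in C_c^\infty(\Sigma).
\end{equation*}

Anderson \cite{And82}, \cite{And83} proved that every Jordan curve bounds an area-minimizing surface and a minimal disk, and he found curves whose area-minimizing surfaces have large genus. Prescribed topological types were realized in \cite{dOS98} and \cite{MW14}, and a quasicircle bounding uncountably many stable minimal disks was found in \cite{HLS}.

One expects a curve close enough to a circle to bound only simple surfaces. A M\"obius invariant measure of closeness is the \textit{conformal length} of Li--Yau \cite{LY82},
\begin{equation*}
\lambda_c[\gamma]=\sup_{\psi\in\mathrm{Mob}(\mathbb S^2)}\mathrm{length}(\psi(\gamma)),
\end{equation*}
which equals $2\pi$ for a circle. By a theorem of Bernstein \cite{Ber21}, $\lambda_c[\gamma]/2\pi$ bounds the density of any minimal surface with regular ideal boundary $\gamma$. In particular, self-intersections cannot occur when $\lambda_c[\gamma]<4\pi$. Yao \cite[Corollary 1.6]{Yao} combined a mountain-pass theorem with mean curvature flow to show that only disks occur when $\lambda_c[\gamma]<2\pi\sqrt{2\pi/e}\approx3.04\pi$.

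There is a parallel theory for curves in $\R^3$, with total curvature in place of conformal length. Below $4\pi$ the minimal disk is unique \cite{Nit73} and all minimal surfaces are embedded \cite{EWW02}. The $4\pi$-conjecture asserts that the orientable ones are disks, and White \cite{Whi22} proved this with $2\pi\sqrt{2\pi/e}$ in place of $4\pi$. Guided by this analogy, Bernstein--Ketover \cite[Conjecture 4.6]{BK} conjectured that a sufficiently regular minimal surface $\Sigma\subset\HH$ with $\lambda_c[\partial_\infty\Sigma]<4\pi$ has genus zero. We show that this is false, even for stable surfaces with connected boundary, and that no bound on the genus holds.

\begin{thm}\label{main1}
There is a constant $\Lambda<4\pi$ with the following properties.
\begin{enumerate}
\item For every $g\geq1$, there is a smooth Jordan curve $\gamma\subset\partial_\infty\HH$ with $\lambda_c[\gamma]<\Lambda$ that bounds a connected stable minimal surface of genus at least $g$. The surface is smooth up to the ideal boundary.
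\item There is a Jordan curve $\gamma$, smooth away from one point and with $\lambda_c[\gamma]<\Lambda$, that bounds uncountably many connected stable minimal surfaces of infinite genus.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
For all $g,n\geq1$, there is a $C^{5,1/2}$ Jordan curve $\gamma$ with $\lambda_c[\gamma]<\Lambda$ that bounds at least $n+1$ strictly stable and at least $n$ unstable minimal surfaces, each of genus at least $g$.
\end{thm}

\begin{rem}
The curves in Theorem \ref{main1} also bound minimal disks. So the constant in Yao's isotopy theorem \cite[Theorem 1.3]{Yao} cannot be raised to $4\pi$, even for Jordan curves. The infimum of $\lambda_c$ over smooth Jordan curves bounding a minimal surface of positive genus lies in $[2\pi\sqrt{2\pi/e},4\pi)$. We do not determine it, and our examples do not decide the Euclidean $4\pi$-conjecture.
\end{rem}

As in \cite[Sections 7 and 9]{Yao}, the surfaces with a given ideal boundary are partially ordered, stable ones are obtained by minimizing with obstacles, and a mountain pass lies between two neighboring stable ones. In \cite{Yao} this scheme is used to rule out topology. We create topology by choosing obstacles that are linked. Minimization between them gives Theorem \ref{main1}, and the mountain-pass theorem gives Theorem \ref{main2}.

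The main task is to fit linked obstacles under the bound $4\pi$. We start from two perpendicular lines in $\C$, whose conformal length is exactly $4\pi$. They bound two dilation invariant minimal surfaces, and also a saddle that passes from one to the other as $t=\log|p|$ increases. We resolve the crossings at $0$ and $\infty$ to get a Jordan curve. Seen from the scale $e^t$, the resolution at $0$ saves length of order $e^{-t}$, whereas changing the angle between the lines by $\eps$ costs only $\eps^2$. On the other hand, the saddle approaches its limits at rate $e^{-|t|}$, so a change of angle with
\begin{equation*}
e^{-t}\ll\eps\ll e^{-t/2}
\end{equation*}
is both affordable and large enough to join distant saddles into an obstacle.

The dilation invariant surfaces are well known, see for instance \cite{DGO99}, and the saddle is a hyperbolic version of Scherk's surface. Forcing genus by barriers goes back to \cite{And83}; see \cite{AT77} for related Euclidean examples and \cite{MY82} for piecewise smooth barriers. Holding transition layers in place by a small inhomogeneity is an idea from semilinear equations \cite{AMP87}.

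The paper is organized as follows. Section 2 sets up notation and states the results of \cite{Yao} that we use. In Section 3, we produce minimal surfaces between barriers and bound their genus from below. Section 4 describes the model surfaces. In Section 5, we define the basic curve and estimate its conformal length, and in Section 6 we build its barriers. Theorems \ref{main1} and \ref{main2} are proved in Section 7.

\section{Background and Notation}
This section collects our conventions and the background results.

\subsection{Basic notions}
We use the model $\HH=\{p=(w,y)\in\C\times(0,\infty)\}$, with $\partial_\infty\HH=\C\cup\{\infty\}$, and put $o=(0,1)$. Write
\begin{equation*}
x=\operatorname{Re}w,\qquad t=\log|p|,\qquad\theta=\arg w\in(-\pi,\pi],\qquad r=|w|/y,
\end{equation*}
where $|p|$ is the Euclidean norm. Then $r$ is the hyperbolic sine of the distance to the \textit{axis} $\{w=0\}$, and the metric is
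\begin{equation}\label{metric}
\frac{dr^2}{1+r^2}+r^2d\theta^2+(1+r^2)dt^2.
\end{equation}
The level sets of $t$ are totally geodesic. We will use the isometries $p\mapsto e^sp$, $J(w,y)=(iw,y)$ and $\iota(p)=p/|p|^2$. For a set $A$, let $A^\times=A\cup J^2A$.

\subsection{Conventions}
A subset of the closed half-space and its part in $\HH$ are denoted by the same letter. For $A\subset\HH$, the set of its limit points at infinity is $\partial_\infty A$. Perimeter is always hyperbolic. We use the compactness and interior regularity of perimeter-minimizing sets \cite{Giu84}, and the inequality
\begin{equation}\label{submod}
\Per(E\cup F)+\Per(E\cap F)\leq\Per(E)+\Per(F).
\end{equation}

\subsection{Conformal length}
The length of a curve in the round visual metric of $p=(w,y)$ is
\begin{equation*}
\ell_p(\gamma)=\int_\gamma\frac{2y}{y^2+|z-w|^2}\,|dz|,
\end{equation*}
and $\lambda_c[\gamma]=\sup_{p\in\HH}\ell_p(\gamma)$. A circle has $\ell_p\leq2\pi$, with equality only when $p$ lies on the plane it bounds.

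\begin{lem}\label{escape}
Let $\gamma_k$ be curves of bounded spherical length and let $p_k\to\xi\in\partial_\infty\HH$. Suppose that, in a neighborhood of $\xi$, the curves $\gamma_k$ are empty or converge in $C^1$ to one embedded arc. Then $\limsup\ell_{p_k}(\gamma_k)\leq2\pi$.
\end{lem}

\begin{proof}
We may assume $\xi\in\C$. Given $\delta>0$, there is a neighborhood of $\xi$ in which $\gamma_k$, for large $k$, is contained in a graph of slope at most $\delta$ over a line. This part contributes at most $\sqrt{1+\delta^2}\int_\R2y(y^2+u^2)^{-1}du=2\pi\sqrt{1+\delta^2}$. The rest contributes $o(1)$.
\end{proof}

Consequently, for a $C^1$ Jordan curve with $\lambda_c>2\pi$ the supremum defining $\lambda_c$ is attained. Likewise, for each $\Lambda>2\pi$ the condition $\lambda_c<\Lambda$ is open in the $C^1$ topology.

\subsection{The mountain-pass theorem}
Let $\gamma$ be a Jordan curve with complementary components $\Omega_-$ and $\Omega_+$. A surface $\Sigma$ that is $C^1$ up to its ideal boundary $\gamma$ is the boundary of an open set $U_\Sigma$ adjacent to $\Omega_-$. Write $\Sigma\preceq\Sigma'$ if $U_\Sigma\subset U_{\Sigma'}$. We call $\gamma$ \textit{generic} if it is a regular value of the Fredholm map $\Sigma\mapsto\partial_\infty\Sigma$ of Alexakis--Mazzeo \cite{AM10}. The next statement combines Theorem 1.1, Theorem 6.7, Proposition 9.1 and the accompanying discussion in Section 9 of \cite{Yao}. It is needed only for Theorem \ref{main2}.

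\begin{thm}[\cite{Yao}]\label{mp}
Every smooth Jordan curve is a $C^{5,1/2}$ limit of generic curves. For generic $\gamma$, consider the minimal surfaces bounded by $\gamma$ that are $C^{5,1/2}$ up to $\gamma$.
\begin{enumerate}
\item Only finitely many of them are stable, and these are strictly stable.
\item If $\Sigma\preceq\Sigma'$ are two distinct stable ones, then there is a third one, $\Sigma''\neq\Sigma,\Sigma'$, with $\Sigma\preceq\Sigma''\preceq\Sigma'$.
\end{enumerate}
\end{thm}

\section{Minimal Surfaces between Barriers}
In this section, we solve the asymptotic Plateau problem between two obstacles.

\begin{defn}
A \textit{minimal domain} in an open set $N\subset\HH$ is a relatively closed domain whose boundary in $N$ is a smooth embedded minimal surface, possibly empty. A closed set $B\subset\HH$ is a \textit{barrier} if every point of $\HH$ has a neighborhood in which $B$ is a finite union of minimal domains.
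\end{defn}

Every point has a neighborhood in which a given minimal domain minimizes perimeter. For this reason, barriers impose no local constraint.

\begin{lem}\label{inactive}
Let $G_1,\dots,G_k$ and $G'_1,\dots,G'_l$ minimize perimeter in a ball $N$. If $U$ minimizes perimeter in $N$ subject to $\bigcup G_i\subset U\subset\bigcap G'_j$, then $U$ minimizes perimeter in $N$.
\end{lem}

\begin{proof}
Let $F$ agree with $U$ outside a compact subset of $N$. Then $F\cap G_1$ is a competitor for $G_1$, so \eqref{submod} gives $\Per(F\cup G_1)\leq\Per(F)$. In the same way, we may take the union with each $G_i$ and then the intersection with each $G_j'$ without increasing perimeter. The result satisfies the constraint, so $\Per(U)\leq\Per(F)$.
\end{proof}

\begin{prop}\label{exist}
Let $\gamma$ be a $C^{5,1/2}$ Jordan curve and let $B_-,B_+$ be disjoint barriers with $\partial_\infty B_\pm\subset\Omega_\pm$. Then $\gamma$ bounds a connected stable minimal surface $\Sigma=\partial U$ such that:
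\begin{enumerate}
\item $B_-\subset U\subset\HH\setminus B_+$, and $U$ minimizes perimeter under compactly supported changes that respect these inclusions;
\item $U$ contains every open half-space that misses $B_+$ and whose open ideal disk lies in $\Omega_-$, and misses every open half-space that misses $B_-$ and whose open ideal disk lies in $\Omega_+$;
\item $\Sigma$ is $C^{5,1/2}$ up to $\gamma$, and smooth up to $\gamma$ if $\gamma$ is smooth.
\end{enumerate}
Given finitely many such pairs $(B_-^i,B_+^i)$, with $B_-^i$ increasing and $B_+^i$ decreasing in $i$, the surfaces can be chosen increasing with respect to $\preceq$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the geodesic cone over $\Omega_-$ with vertex $o$. For large $R$, outside the ball of radius $R$ about $o$ the cone contains $B_-$ and misses $B_+$. Let $U_R$ minimize perimeter among the sets that contain $B_-$, miss $B_+$, and agree with $\mathcal C$ outside this ball. In the case of several pairs, \eqref{submod} shows that $U_R^{i-1}\cup U_R^i$ is again a minimizer for the $i$-th pair. So we may assume that $U_R^i$ increases with $i$.

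By Lemma \ref{inactive}, every point has a neighborhood in which $U_R$ minimizes perimeter for all large $R$. A subsequence therefore converges to an open set $U$ that satisfies (1) and whose boundary $\Sigma$ is a smooth properly embedded minimal surface.

Let $V$ be a half-space that misses $B_+$ and whose closed ideal disk lies in $\Omega_-$. For large $R$, the set $U_R\cup V$ is a competitor for $U_R$. Hence $\Per(U_R\cap V)\leq\Per(V)$ in large balls, by \eqref{submod}. A half-space is uniquely minimizing, so $V\subset U_R$. Exhausting an open half-space by smaller ones, and arguing in the same way for the complement, we obtain (2). In particular, $\partial_\infty\Sigma=\gamma$.

Suppose that $\Sigma$ touches $B_-$. By the strong maximum principle, $\Sigma\cap B_-$ is open and closed in $\Sigma$, so it contains a component of $\Sigma$. This component is compact, because $\partial_\infty B_-\cap\gamma=\emptyset$, and that is impossible in $\HH$. The same holds for $B_+$. Thus $\Sigma$ misses both barriers, and (1) implies that it is stable.

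For (3) we use the argument of Hardt--Lin \cite{HL87}. Move $\gamma$ into $\C$. Applying (2) to disks of a small fixed radius tangent to $\gamma$, we see that $\dist(w,\gamma)\leq Cy^2$ for $(w,y)\in\Sigma$ with $y$ small. The barriers miss a Euclidean neighborhood of $\gamma$, so $U$ is minimizing there. If $w_k\in\gamma$ and $y_k\to0$, the sets $(U-w_k)/y_k$ thus subconverge to a vertical half-space. Their boundaries converge smoothly and with multiplicity one. Hence, for small $\delta$, $\Sigma\cap\{y<\delta\}$ is a single graph over $\gamma\times(0,\delta)$ whose slope tends to zero with $y$. Such a graph in $\HH$ is as regular up to the boundary as $\gamma$ is, by \cite{Lin89} and \cite{Ton96}. Every component of $\Sigma$ is noncompact and so meets this collar. Therefore $\Sigma$ is connected.
\end{proof}

\begin{lem}\label{genus}
Let $U\subset\HH$ be open with smooth boundary $\Sigma$. Suppose there are loops $c_1^-,\dots,c_g^-$ in $U$ and $c_1^+,\dots,c_g^+$ in $\HH\setminus\overline U$ with $\lk(c_i^-,c_j^+)=\pm\delta_{ij}$. Then $\Sigma$ has genus at least $g$.
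\end{lem}

\begin{proof}
For $a\in H_1(\Sigma)$, let $a^-$ and $a^+$ be its push-offs into $U$ and $\HH\setminus\overline U$. By Mayer--Vietoris, $a\mapsto(a^-,a^+)$ is an isomorphism onto $H_1(U)\oplus H_1(\HH\setminus\overline U)$. Up to a global sign, the intersection form of $\Sigma$ is
\begin{equation*}
a\cdot b=\lk(a^-,b^+)-\lk(a^+,b^-).
\end{equation*}
Let $a_i$ and $b_j$ correspond to $(c_i^-,0)$ and $(0,c_j^+)$. Then $a_i\cdot a_j=b_i\cdot b_j=0$ and $a_i\cdot b_j=\pm\delta_{ij}$. So the form has rank at least $2g$.
\end{proof}

\section{Wedges, Lenses and a Saddle}
We now describe the minimal domains from which the barriers are assembled.

\begin{lem}\label{wedge}
There is a continuous dilation invariant function $\omega$, from the closed half-space minus the origin to $[0,\pi]$, with the following properties.
\begin{enumerate}
\item The level sets of $\omega$ in $\HH$ are smooth minimal surfaces, and $\omega$ is even in $\theta$.
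\item $\omega=|\theta|$ on $\{y=0\}$, and $\{\omega<\alpha\}\subset\{|\theta|<\alpha\}$ for $\alpha\leq\pi/2$.
\item Near $\{\omega=\pi/4\}$, the function $\omega$ is smooth up to $\{y=0\}$ and $\partial_x\omega<0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{metric}, a dilation invariant surface is minimal exactly when its trace on $\{y=1\}$ is a geodesic of
\begin{equation*}
dr^2+f(r)^2d\theta^2,\qquad f(r)=r\sqrt{1+r^2}.
\end{equation*}
This metric on the plane is complete and has curvature $-f''/f<0$. The geodesics perpendicular to the real line therefore form a smooth foliation. Consider the one through $r=r_0>0$, $\theta=0$, and let $c=f(r_0)$. By Clairaut's relation, along each of its halves $r$ increases to infinity and $d|\theta|/dr=c/(f\sqrt{f^2-c^2})$. Substituting $f=c\sec\phi$, we find that $|\theta|$ increases to
\begin{equation*}
\alpha(c)=\int_0^{\pi/2}G(c\sec\phi)\,d\phi,\qquad G=\frac1{f'\circ f^{-1}}.
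\end{equation*}
Here $G(0)=1$, $G(\infty)=0$, $G'<0$ on $(0,\infty)$, and each $u^kG^{(k)}(u)$ is bounded. So $\alpha$ is a diffeomorphism from $(0,\infty)$ onto $(0,\pi/2)$. Define $\omega$ to be $\alpha(c)$ on this geodesic, $\pi-\alpha(c)$ on its image under $J^2$, and $\pi/2$ on the imaginary line.

Near $\{y=0\}$, the function $1/r=y/|w|$ is a smooth coordinate, and the leaf is given by
\begin{equation*}
|\theta|=\alpha(c)-\int_0^{1/r}\frac{cv^2\,dv}{\sqrt{(1+v^2)(1+v^2-c^2v^4)}}.
\end{equation*}
Since $\alpha'\neq0$, the implicit function theorem extends $\omega$ smoothly, with value $|\theta|$, to the ideal points with $\theta\notin\frac\pi2\Z$. Continuity at the other ideal points follows because the leaves are ordered.

Finally, $\operatorname{Im}w=r\sin\theta$ has nonzero derivative along the geodesic $\{\omega=\pi/4\}$. So $\partial_x$ is transverse to it, and points into $\{\omega<\pi/4\}$. At the ideal points of this leaf, $\partial_x\omega=-|\sin\theta|/|w|<0$.
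\end{proof}

Set
\begin{equation*}
W_\delta=\{\omega<\pi/4+\delta\},\qquad W=W_0.
\end{equation*}
For $b\in(-1,1)$, let $M_b$ be the isometry extending $w\mapsto(w+b)/(1+bw)$. We use it to bend the wedges slightly.

\begin{lem}\label{lens}
There are $\kappa,T>0$ such that the sets $V_{\pm\eps}=M_{\pm\kappa\eps}(W_{\pm\eps})$ satisfy the following for all small $\eps>0$.
\begin{enumerate}
\item On $\{|t|\leq T\}$: $\ \overline{V_\eps}\subset W_{2\eps}$, $\ W_{-2\eps}\subset V_{-\eps}$ and $\overline{V_{-\eps}}\subset W_{\pi/12}$.
\item On $\{t=0\}$: $\ \overline{W_{\eps/4}}\subset V_\eps$ and $\overline{V_{-\eps}}\subset W$.
\item On $\{|t|=T\}$: $\ \overline{V_\eps}\subset W$ and $\overline{W_{\eps/4}}\subset V_{-\eps}$.
\item $\overline{V_\eps}\subset\{|t|\leq|\log(\kappa\eps)|\}$, and the ideal points of $\overline{V_\eps}$ with $|\theta|\geq\pi/4$ have $|t|<T$.
\end{enumerate}
\end{lem}

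\begin{proof}
On a small neighborhood $\mathcal N=\{|\omega-\pi/4|\leq\delta_0\}$ of $\partial W$, write $\partial_x\omega=-e^{-t}m$. The function $m$ is dilation invariant, and $0<m_0\leq m\leq m_1$ by Lemma \ref{wedge}. The Killing field $\frac{d}{db}\big|_{b=0}M_b$ equals $\partial_x+\iota_*\partial_x$, since both restrict to the vector field $1-w^2$ on $\C$. As $\omega\circ\iota=\omega$, the derivative of $\omega$ along this field is $-2m\cosh t$.

Take $\kappa=1/(4m_1)$, choose $T$ with $\kappa m_0\cosh T\geq1$, and put $h=1-2\kappa m\cosh t$. A point $p$ lies in $V_{\pm\eps}$ exactly when $\omega(M_{\mp\kappa\eps}p)\mp\eps<\pi/4$. On the compact set $\{|t|\leq T\}$ the left side converges uniformly to $\omega(p)$, and on its intersection with $\mathcal N$,
\begin{equation*}
\omega(M_{\mp\kappa\eps}p)\mp\eps=\omega(p)\mp\eps h(p)+O(\eps^2).
\end{equation*}
We have $h\leq1$ everywhere, $h\geq1/2$ at $t=0$, and $h\leq-1$ at $|t|=T$. This gives (1)--(3).

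Let $b=\kappa\eps$. Then $\overline{V_\eps}$ lies in the image of $\{x\geq0\}\cup\{\infty\}$ under $M_b$, which is the half-ball with diameter $[b,1/b]$. This gives the first claim in (4). The ideal boundary of $V_\eps$ is a convex lens with vertices $b$ and $1/b$. Its parts with $\theta\geq\pi/4$ and $\theta\leq-\pi/4$ are convex. They meet $\{t=0\}$ by (2) and miss $\{|t|=T\}$ by (3), so they lie in $\{|t|<T\}$.
\end{proof}

The domains $W^\times$ and $\HH\setminus JW^\times$ have the same ideal boundary. The next proposition connects them.

\begin{prop}\label{saddle}
There are a minimal domain $D$ in $\HH$ and constants $C,s_0$ such that
\begin{equation}\label{between}
W^\times\subset D\subset\HH\setminus JW^\times
\end{equation}
and, for all $s\geq s_0$,
\begin{equation}\label{rate}
D\cap\{t=s\}\subset W^\times_{Ce^{-s}},\qquad(\HH\setminus D)\cap\{t=-s\}\subset JW^\times_{Ce^{-s}}.
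\end{equation}
\end{prop}

\begin{proof}
Let $Q=\{|\theta|<\pi/4,\ t>0\}$. This is a convex octant with vertex $o$, bounded by three mutually perpendicular planes. Let $l_\pm$ be its closed edges $\{\theta=\pm\pi/4,\ t=0\}\cup\{o\}$.

For $a>0$, the Euclidean translate $W-a$ contains $W$, because $\partial_x\omega<0$ on $\partial W$. Since $\omega$ vanishes on the positive real line, we can fix $a$ so large that $W-a$ also contains the closed unit half-ball. Consider sets $F$ with
\begin{equation}\label{obst}
\{t\leq0\}\cup\overline W\ \subset\ F\ \subset\ \{t\leq0\}\cup\big(\overline Q\cap(\overline W-a)\big).
\end{equation}
Minimize perimeter among those that agree with the left side outside a large ball, and let the radius tend to infinity. A limit, again called $F$, is minimizing subject to \eqref{obst}. Near each point of $\overline Q\setminus(l_+\cup l_-)$, the left side of \eqref{obst} is a union of minimal domains and the right side is an intersection of minimal domains. By Lemma \ref{inactive}, $\partial F$ is a smooth minimal surface there.

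We claim that $\partial F$ meets $\partial Q$ only in $l_+\cup l_-$. It misses the axis above $o$, where $F$ is confined to a wedge of angle $\pi/2$. If it touched an open face of $Q$, it would contain that face by the strong maximum principle. For a vertical face, it would then contain the axis above $o$. The face in $\{t=0\}$ is excluded because it meets $W$, which is interior to $F$. This proves the claim.

Thus $S=\partial F\cap Q$ is a minimal surface with boundary $l_+\cup l_-$. Near this boundary it is area-minimizing, because $\partial W$ and $\partial(W-a)$ miss $l_\pm$ and the nearest point projection onto $\overline Q$ does not increase area. By \cite{HS79}, and since $S\subset Q$, it is a smooth surface with boundary away from $o$. A tangent cone to $S$ at $o$ is a minimizing cone in an octant, bounded by two edges. Its link is the geodesic arc of length $\pi/2$ between them. So $S$ has density $1/4$ at $o$.

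Let $\sigma_\pm$ be the half-turn about the geodesic containing $l_\pm$. It acts by $(t,\theta)\mapsto(-t,\pm\pi/2-\theta)$, and $\sigma_+\sigma_-=J^2$. The surfaces $S$, $\sigma_+S$, $\sigma_-S$ and $J^2S$ lie in four different open octants. By Schwarz reflection, the closure $K$ of their union is a smooth embedded minimal surface away from $o$. It has density one at $o$, so it is stationary across $o$, and smooth there by Allard's theorem \cite{All72}.

Put $E=F\cap Q$. One of the two closed domains bounded by $K$ agrees with $E^\times$ in $\{t>0\}$, and with the complement of the interior of $\sigma_+E\cup\sigma_-E$ in $\{t<0\}$. Call it $D$. Since $W\cap\{t>0\}\subset E\subset Q$, we get \eqref{between}. If $p\in E$, then $\omega(p+a)\leq\pi/4$. By dilation invariance and Lemma \ref{wedge}(3), this implies $\omega(p)<\pi/4+C/|p|$ for large $|p|$. This is the first inclusion in \eqref{rate}, and the second follows by applying $\sigma_\pm$.
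\end{proof}

\section{A Curve of Conformal Length Less than $4\pi$}
In this section, we define the basic curve. Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $\tau$, put $L=5000\tau$ and
\begin{equation*}
\varphi(t)=\chi(t-\tau)e^{-2t}-\big(1-\chi(t-\tau)\big)\chi(t-2000\tau)e^{-2t/3}\qquad\text{for }t\leq L/2.
\end{equation*}
This function vanishes near $L/2$, and we extend it to $\R$ by $\varphi(L-t)=-\varphi(t)$. With $C$ independent of $\tau$,
\begin{equation}\label{phibound}
|\varphi(t)|+|\varphi'(t)|\leq Ce^{-\frac23\min\{t,L-t\}}\qquad\text{for }0\leq t\leq L.
\end{equation}
Define subsets of $\partial_\infty\HH$ by
\begin{gather*}
\gamma_\tau=\{\cos2\theta=\varphi(t)\},\\
\Omega_-=\{\cos2\theta>\varphi(t)\}\cup\{\infty\},\qquad\Omega_+=\{\cos2\theta<\varphi(t)\}\cup\{0\}.
\end{gather*}
We have $|\varphi|<1$ exactly on $(0,L)$. So $\gamma_\tau$ consists of the four arcs $\theta=\pm\vartheta(t)$ mod $\pi$, $0\leq t\leq L$, where $\vartheta=\frac12\arccos\varphi$. They are joined at $\theta=0,\pi$ when $t=0$ and at $\theta=\pm\pi/2$ when $t=L$, and hence form a Jordan curve. It is invariant under $J^2$ and under the half-turn
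\begin{equation*}
\sigma:(t,\theta)\mapsto(L-t,\pi/2-\theta),
\end{equation*}
which exchanges $\Omega_-$ and $\Omega_+$. In $\{t\leq\tau\}$ it coincides with the hyperbola $Y=\{\operatorname{Re}z^2=1\}$. In particular, $\gamma_\tau$ is smooth.

\begin{lem}\label{hyperbola}
For every $p\in\HH$, we have $\ell_p(Y)<4\pi$.
\end{lem}

\begin{proof}
Give the sphere the visual metric of $p$. By Crofton's formula, $\ell_p(Y)$ is $\pi$ times the average number of points in which a great circle meets $Y$. Almost every great circle is a Euclidean circle $\{c+\rho\zeta:|\zeta|=1\}$. Its intersections with $Y$ correspond to the unimodular roots of a polynomial of degree four in $\zeta$, so there are at most four.

Since $Y$ contains no circular arc, it has an arc of nonzero geodesic curvature. The tangent great circles along this arc cannot all pass through $\infty$. Choose one that does not. Its point of tangency gives a root of multiplicity exactly two, and moving the great circle slightly away from $Y$ there makes these two roots non-unimodular. So an open set of great circles meets $Y$ in at most two points.
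\end{proof}

\begin{prop}\label{length}
For all sufficiently large $\tau$, we have $\lambda_c[\gamma_\tau]<4\pi$.
\end{prop}

\begin{proof}
Suppose not. Then there are $\tau_k\to\infty$ and $p_k\in\HH$ with $\ell_{p_k}(\gamma_{\tau_k})\geq4\pi$. Using $\sigma$, we may assume that $s_k=t(p_k)\leq L_k/2$. We pass to subsequences freely. In the metric $dt^2+d\theta^2$, the length of $\gamma_\tau$ over any unit interval of $t$ is uniformly bounded. Hence any dilate of $\gamma_\tau$ has bounded spherical length, and its part in $\{|t|>R\}$ has spherical length $O(e^{-R})$.

If $s_k$ is bounded above, then $p_k$ converges to a point $p$ of the closed half-space. By Lemma \ref{escape}, $p\in\HH$. Then $\ell_p(Y)\geq4\pi$, contrary to Lemma \ref{hyperbola}.

So $s_k\to\infty$ and $L_k-s_k\to\infty$. By \eqref{phibound}, the curves $\gamma_k'=e^{-s_k}\gamma_{\tau_k}$ converge in $C^1_{loc}(\C\setminus\{0\})$ to the pair of lines $X=\{\cos2\theta=0\}$. The points $p_k'=e^{-s_k}p_k$ converge to a point $p$ with $|p|=1$. Again $p\in\HH$ by Lemma \ref{escape}, and $\ell_p(X)\geq4\pi$. So $p$ lies on both planes spanned by the lines, that is, $p=o$.

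We next move $p_k'$ to the axis. Identify $\partial_\infty\HH$ with the unit sphere in $T_o\HH$. Let $e_k$ be a unit vector pointing toward $p_k'$ and perpendicular to the axis, and let $r_k=r(p_k')\to0$. Then
\begin{equation*}
\ell_{p_k'}(\gamma_k')=\int_{\gamma_k'}\frac{d\ell_o(\xi)}{\sqrt{1+r_k^2}-r_k\,\xi\cdot e_k}
=\ell_o(\gamma_k')+r_k^2\int_{\gamma_k'}\Big((\xi\cdot e_k)^2-\frac12\Big)d\ell_o+O(r_k^3),
\end{equation*}
where the linear term vanishes by the symmetry $J^2$. The set $X$ consists of two perpendicular great circles through the poles, so the last integral tends to $\pi-2\pi<0$. Therefore
\begin{equation}\label{contra}
\ell_o(\gamma_k')\geq4\pi\qquad\text{for large }k.
\end{equation}

The visual length element of $o$ is $\sech t\,\sqrt{dt^2+d\theta^2}$, and $\int_\R\sech=\pi$. Let $q_\tau$ equal $-1$ on $(-\infty,0)$, equal $\sqrt{1+\vartheta'^2}-1$ on $(0,L/2)$, and vanish on $(L/2,\infty)$. Using $\sigma$, we obtain
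\begin{equation}\label{axis}
\ell_o(\gamma_k')-4\pi=4\int_\R q_{\tau_k}(t)\Big(\sech(t-s_k)+\sech\big(t-(L_k-s_k)\big)\Big)dt.
\end{equation}
On $(-\infty,\tau)$ we have $q_\tau=q$, where $q=-1$ for $t<0$ and $q=(1-e^{-4t})^{-1/2}-1$ for $t>0$. By \eqref{phibound}, $0\leq q_\tau\leq Ce^{-4t/3}$ for $t\geq1$. So the functions $e^t|q_\tau|$ have a common integrable majorant. If $u_k\to\infty$, then $e^{u_k}\sech(t-u_k)$ is at most $2e^t$ and converges to $2e^t$. By dominated convergence,
\begin{equation*}
e^{u_k}\int_\R q_{\tau_k}(t)\sech(t-u_k)\,dt\longrightarrow2\int_\R e^tq(t)\,dt.
\end{equation*}
The limit is negative, because
\begin{equation*}
\int_\R e^tq\,dt=-1+\int_1^\infty\Big(\frac1{\sqrt{1-v^{-4}}}-1\Big)dv<-1+\int_1^\infty\Big(\frac1{\sqrt{1-v^{-2}}}-1\Big)dv=0.
\end{equation*}
Taking $u_k=s_k$ and $u_k=L_k-s_k$, we see that \eqref{axis} is negative for large $k$. This contradicts \eqref{contra}.
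\end{proof}

\section{Construction of Linked Barriers}
We now join two saddles into a barrier that bridges the two opposite sectors of $\Omega_-$. Its image under $\sigma$ does the same for $\Omega_+$, at a much larger scale.

\begin{prop}\label{barriers}
For all sufficiently large $\tau$, there are barriers $B_-$, $B_+$, $B'$ and loops $c^-,c^+\subset\overline{\mathbb H}^3$ such that:
\begin{enumerate}
\item $B_-\cap B_+=\emptyset$ and $\partial_\infty B_\pm\subset\Omega_\pm$;
\item $c^\pm\subset\operatorname{int}(B_\pm)\cup\Omega_\pm$, and $c^-$ and $c^+$ have linking number $\pm1$;
\item $B_-\subset B'$, $\ \partial_\infty B'\subset\Omega_-$, and $\operatorname{int}(B')\cap\operatorname{int}(B_+)\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Set
\begin{equation*}
(t_1,s_1,t_2,s_2,t_3)=(4\tau,\,16\tau,\,64\tau,\,256\tau,\,1024\tau),\qquad\eps_j=e^{-7t_j/10}.
\end{equation*}
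We have $|t_j-s_i|\geq\frac34t_j$ for all $i,j$, and $\frac23<\frac7{10}<\frac34$. Hence, as $\tau\to\infty$,
\begin{equation}\label{scales}
e^{-|t_j-s_i|}=o(\eps_j),\qquad\eps_j=o(e^{-2t_j/3}).
\end{equation}
Let $B_-=A_1\cup D_1\cup A_2\cup D_2\cup A_3$, where
\begin{align*}
A_j&=e^{t_j}\,\overline{V_{\eps_j}^\times}\quad(j=1,3),&A_2&=e^{t_2}\big(\{|t|\leq T\}\setminus JV_{-\eps_2}^\times\big),\\
D_1&=e^{s_1}\iota(D)\cap\{t_1\leq t\leq t_2\},&D_2&=e^{s_2}D\cap\{t_2\leq t\leq t_3\}.
\end{align*}

We first check that $B_-$ is a barrier. The sets $A_1$ and $A_3$ are unions of minimal domains. The two sets removed in the definition of $A_2$ have disjoint closures in the slab, by Lemma \ref{lens}(1). So $A_2$, $D_1$ and $D_2$ are minimal domains except along the faces where they have been cut off by a level set of $t$. It suffices to show that each of these six faces lies in the interior of another piece.
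\begin{itemize}
\item For $j=1,3$, the face of $D_1$ or $D_2$ at $t=t_j$ lies in $W^\times_{\eps_j/4}$, by \eqref{rate} and \eqref{scales}. By Lemma \ref{lens}(2), it lies in $\operatorname{int}(A_j)$.
\item The faces of $D_1$ and $D_2$ at $t=t_2$ miss $JW^\times$, by \eqref{between}. By Lemma \ref{lens}(2), they lie in $\operatorname{int}(A_2)$.
\item The faces of $A_2$ at $t=t_2\mp T$ miss the closure of $JW^\times_{\eps_2/4}$, by Lemma \ref{lens}(3). In the slab $\{|t-t_2|\leq T+1\}$, the complements of $e^{s_1}\iota(D)$ and $e^{s_2}D$ lie in $JW^\times_{\eps_2/4}$, by \eqref{rate} and \eqref{scales}. So these faces lie in $\operatorname{int}(D_1)$ and $\operatorname{int}(D_2)$, respectively.
\end{itemize}

Next we locate $\partial_\infty B_-$. By Lemma \ref{lens}(4), for $j=1,3$ we have $|t-t_j|\leq\frac7{10}t_j+O(1)$ on $A_j$. Thus, for large $\tau$,
\begin{equation}\label{range}
B_-\subset\{\tau+1\leq t\leq2000\tau\}.
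\end{equation}
In this range $\varphi=-e^{-2t/3}$, so $\Omega_-$ contains all ideal points with
\begin{equation*}
\dist(\theta,\pi\Z)\leq\frac\pi4+\frac12e^{-2t/3}.
\end{equation*}
By \eqref{between} and Lemma \ref{lens}(1),(4), a point of $\partial_\infty B_-$ either has $\dist(\theta,\pi\Z)\leq\pi/4$, or has $|t-t_j|\leq T$ and $\dist(\theta,\pi\Z)\leq\pi/4+2\eps_j$ for some $j$. By \eqref{scales}, it lies in $\Omega_-$. Put $B_+=\sigma(B_-)$. Then $\partial_\infty B_+\subset\Omega_+$, and $B_+\subset\{t\geq3000\tau\}$ by \eqref{range}. This proves (1).

Let $c^-$ consist of the semicircle $\{\operatorname{Im}w=0,\ t=t_2\}$, the two real half-lines $\{|x|\geq e^{t_2}\}$, and $\infty$. The open semicircle lies in $\operatorname{int}(A_2)$ and the rest lies in $\Omega_-$. The loop $c^+=\sigma(c^-)$ bounds the half-disk $\{x=0,\ |p|\leq e^{L-t_2}\}$. The loop $c^-$ meets this half-disk once, transversally, at $(0,e^{t_2})$. This proves (2).

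Finally, let $A'=\{t\geq t_2\}\setminus JW^\times_{\pi/12}$ and $B'=B_-\cup A'$. The face of $A'$ at $t=t_2$ lies in $\operatorname{int}(A_2)$, so $B'$ is a barrier. The ideal points of $A'$ other than $\infty$ satisfy $\cos2\theta\geq1/2>\varphi(t)$, so $\partial_\infty B'\subset\Omega_-$. The point $(0,e^{L-t_2})$ is interior to both $B'$ and $B_+$. This proves (3).
\end{proof}

\section{Minimal Surfaces of Large Genus}
Fix $\tau$ for which Propositions \ref{length} and \ref{barriers} both hold. By Section 3, the curve $\gamma_\tau$ is already a counterexample to the conjecture. To increase the genus, we place distant copies of it along a line.

Near $t=L/2$, the curve $\gamma_\tau$ contains a straight segment. Apply a M\"obius transformation that sends an interior point of this segment to $\infty$. The closures of $B_\pm$, $B'$ and $c^\pm$ miss $\gamma_\tau$, so their images are bounded. After a similarity, we obtain a curve $\gamma_*$ that agrees with $\R\cup\{\infty\}$ outside $\{|z|<1/2\}$, with barriers and loops contained in $\{|p|<1/2\}$. We keep the names $B_\pm$, $B'$, $c^\pm$ for them. Let $\beta=\gamma_*\cap\{|z|\leq1\}$, and let $|\beta|$ be its Euclidean length.

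For $d\geq4$ and $I\subset\mathbb N$, let $\gamma^I$ be obtained from $\R\cup\{\infty\}$ by replacing $[jd-1,jd+1]$ with $\beta+jd$ for every $j\in I$. It is a Jordan curve, smooth away from $\infty$, and smooth everywhere if $I$ is finite.

\begin{lem}\label{copies}
For every $I$, we have $\lambda_c[\gamma^I]\leq\max\{\lambda_c[\gamma_*],2\pi\}+8\pi|\beta|/d$.
\end{lem}

\begin{proof}
Given $p=(w,y)$, let $j_0$ be an integer nearest to $\operatorname{Re}w/d$. After removing the arcs $\beta+jd$ with $j\neq j_0$, what remains of $\gamma^I$ lies in $\gamma_*+j_0d$ or in $\R\cup\{\infty\}$. For $j\neq j_0$, the distance from $w$ to $\beta+jd$ is at least $|j-j_0|d/4$. So the removed arcs contribute at most
\begin{equation*}
|\beta|\sum_{k\neq0}\frac{2y}{y^2+k^2d^2/16}\leq|\beta|\int_\R\frac{2y\,du}{y^2+u^2d^2/16}=\frac{8\pi|\beta|}{d}.\qedhere
\end{equation*}
\end{proof}

Since $\lambda_c[\gamma_*]=\lambda_c[\gamma_\tau]<4\pi$, we can fix $d$ and $\Lambda\in(2\pi,4\pi)$ such that $\lambda_c[\gamma^I]<\Lambda$ for all $I$. For $H\subset I$, define
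\begin{equation}\label{pairs}
B_-^{I,H}=\bigcup_{j\in H}(B_-+jd)\ \cup\bigcup_{j\in I\setminus H}(B'+jd),\qquad B_+^{I,H}=\bigcup_{j\in H}(B_++jd).
\end{equation}
These are disjoint barriers. When $I$ is finite, their ideal boundaries lie in the two components of the complement of $\gamma^I$. The loops $c^\pm+jd$ with different $j$ lie in disjoint half-balls, so
\begin{equation}\label{links}
\lk(c^-+id,\ c^++jd)=\pm\delta_{ij}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
For (1), take $I=H=\{1,\dots,g\}$ and apply Proposition \ref{exist} to $\gamma^I$ and the barriers \eqref{pairs}. We get a connected stable minimal surface $\Sigma=\partial U$, smooth up to $\gamma^I$. Push the ideal parts of the loops $c^\pm+jd$ slightly into $\HH$. By Proposition \ref{exist}(1),(2), the loops $c^-+jd$ then lie in $U$, and the loops $c^++jd$ lie outside $\overline U$. By \eqref{links} and Lemma \ref{genus}, the genus of $\Sigma$ is at least $g$.

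For (2), take $\gamma=\gamma^{\mathbb N}$ and let $H\subset\mathbb N$ be infinite. Let $U_k$ be given by Proposition \ref{exist} for $I_k=\{1,\dots,k\}$ and $H\cap I_k$. On each bounded subset of the closed half-space, the curves and barriers are eventually independent of $k$. By Lemma \ref{inactive}, a subsequence of $U_k$ converges to an open set $U$, and $\partial U_k$ converges smoothly to a properly embedded stable minimal surface $\Sigma_H=\partial U$.

Property (1) of Proposition \ref{exist} passes to the limit, and so does property (2) for half-spaces with bounded ideal disks. Hence $\partial_\infty\Sigma_H=\gamma$. The last step of the proof of that proposition is local, and shows that $\Sigma_H$ is a connected collar near $\gamma\setminus\{\infty\}$. Any component not meeting this collar would have no ideal point other than $\infty$. Then $|p|$ would attain a minimum on it, contrary to the maximum principle. So $\Sigma_H$ is connected. Applying Lemma \ref{genus} to arbitrarily large finite subsets of $H$, we see that $\Sigma_H$ has infinite genus.

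Finally, choose $p_*\in\operatorname{int}(B')\cap\operatorname{int}(B_+)$. Then $p_*+jd\in U$ exactly when $j\notin H$. So different sets $H$ give different surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $I=\{1,\dots,g+n\}$ and $H_i=\{1,\dots,g+n-i\}$ for $0\leq i\leq n$. By Theorem \ref{mp}, there is a generic curve $\gamma$ arbitrarily close to $\gamma^I$. If it is close enough, then $\lambda_c[\gamma]<\Lambda$ by Lemma \ref{escape}, and the ideal parts of all barriers and loops remain on the same sides of $\gamma$.

The barriers $B_-^{I,H_i}$ increase with $i$, and the barriers $B_+^{I,H_i}$ decrease. So Proposition \ref{exist} gives stable minimal surfaces
\begin{equation*}
\Sigma_0\preceq\Sigma_1\preceq\dots\preceq\Sigma_n
\end{equation*}
bounded by $\gamma$. The points $p_*+jd$ show that they are distinct. By Theorem \ref{mp}(1), we can refine this chain to a maximal chain of stable minimal surfaces from $\Sigma_0$ to $\Sigma_n$. That chain is finite, and its members are strictly stable. By Theorem \ref{mp}(2), there is a further minimal surface between any two consecutive members, and it is unstable because the chain is maximal. This gives at least $n$ distinct unstable surfaces.

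Each surface $\Sigma$ obtained in this way satisfies $U_{\Sigma_0}\subset U_\Sigma\subset U_{\Sigma_n}$. For $1\leq j\leq g$, after being pushed into $\HH$, the loop $c^-+jd$ lies in $U_{\Sigma_0}$ and the loop $c^++jd$ lies outside $\overline{U_{\Sigma_n}}$. By \eqref{links} and Lemma \ref{genus}, $\Sigma$ has genus at least $g$.
\end{proof}

\end{document}
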